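\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\CW}{\mathcal C(W)}

\begin{document}
\title[Best constants on distinguished varieties in $\Gamma$]{The best constant in von Neumann's inequality on distinguished varieties of the symmetrized bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetrized bidisc, Distinguished varieties, Complete spectral set, Constrained dilation}
\subjclass[2020]{47A13, 47A20, 47A25}

\begin{abstract}
Let $W$ be a distinguished variety in the symmetrized bidisc. We determine the best constant with which the $\Gamma$-contractions satisfying the equation of $W$ obey a matricial von Neumann inequality on some distinguished variety. Nothing is assumed about purity, defect spaces or spectra. The constant is given by an explicit Pick problem at the singular boundary points of $W$, and in the absence of such points every constant greater than $1$ is admissible. The constant $1$ itself is admissible if and only if $W$ is a complex geodesic or the union of the royal variety and a flat geodesic. We also give a formula for the best constant of a single $\Gamma$-contraction.
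\end{abstract}

\maketitle

\section{Introduction and notations}

An operator pair that has an algebraic curve as a spectral set must satisfy the equation of that curve. This paper determines how much of the converse is true for distinguished varieties in the symmetrized bidisc. We start from the following theorem, whose terms are explained below.

\begin{thm}[Pal and Shalit, \cite{PS}]\label{thm:PS}
Let $(S,P)$ be a $\Gamma$-contraction such that $P^k\to0$ strongly and $D_P=(I-P^*P)^{1/2}$ has finite rank. Let $F$ be the operator on the range of $D_P$ with $S-S^*P=D_PFD_P$. Then
\[
\Lambda=\{(s,p)\in\Gamma:\det(F+pF^*-sI)=0\}
\]
is a complete spectral set for $(S,P)$. If $\omega(F)<1$, then $\Lambda\cap\G$ is a distinguished variety.
\end{thm}

Our purpose is to replace these hypotheses by the necessary one, that $(S,P)$ satisfy the equation of a distinguished variety, and to find the exact cost of doing so. We use the following notations.
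\begin{itemize}
\item $\D$, $\T$, $\Pi$: the unit disc, the unit circle and the open right half-plane;
\item $\pi(z_1,z_2)=(z_1+z_2,z_1z_2)$, $\G=\pi(\D^2)$, $\Gamma=\overline\G$ and $b\Gamma=\pi(\T^2)$;
\item $\mathcal R=\{(2t,t^2):t\in\D\}$: the royal variety;
\item $A(\D)$, $A(\Gamma)$: the uniform closures of the polynomials on $\overline\D$ and on $\Gamma$;
\item $\|f\|_X=\sup_{x\in X}\|f(x)\|$, for a matrix valued function $f$;
\item $\omega(A)$: the numerical radius of an operator $A$;
\item $H^2(E)$, $T_\varphi$: the $E$-valued Hardy space and the Toeplitz operator with symbol $\varphi$.
\end{itemize}

Let $\Sigma=(S,P)$ be a commuting pair on a nonzero Hilbert space. We call $X\subseteq\Gamma$ a \emph{$K$-spectral set} for $\Sigma$ if $\|f(\Sigma)\|\le K\|f\|_X$ for all scalar polynomials $f$, and a \emph{complete $K$-spectral set} if this holds for all matrix polynomials. The prefix is dropped when $K=1$. A \emph{$\Gamma$-contraction} is a pair with $\Gamma$ as a spectral set. A \emph{$\Gamma$-unitary} is a commuting normal pair with spectrum in $b\Gamma$, and its restrictions to invariant subspaces are the \emph{$\Gamma$-isometries}. An \emph{algebraic curve in $\Gamma$} is the zero set in $\Gamma$ of a nonzero polynomial.

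\begin{defn}
A \emph{distinguished variety} is a nonempty set $W$, the zero set in $\G$ of a polynomial, such that $\partial W:=\overline W\setminus\G$ lies in $b\Gamma$. Its \emph{minimal polynomial} $q$ is the generator of the ideal of polynomials vanishing on $W$. We write $\CW$ for the class of all $\Gamma$-contractions $\Sigma$ with $q(\Sigma)=0$.
\end{defn}

In Section 3 we attach positive numbers $a_1\le\dots\le a_m$ to the branches of $W$ through a point $\xi\in\partial W$, and we set
\[
\kappa(\xi)=\inf\{\|h\|_\Pi:h\in H^\infty(\Pi),\ h(a_j)=(-1)^j\text{ for all }j\},\qquad
\kappa(W)=\max_{\xi\in\partial W}\kappa(\xi).
\]
The first main result, Theorem \ref{thm:main}, identifies $\kappa(W)$ as the best constant. For each $K>\kappa(W)$ there is one distinguished variety $W'$ such that
\begin{equation}\label{eq:main}
\|f(S,P)\|\le K\|f\|_{W'}
\end{equation}
for all $(S,P)\in\CW$ and all matrix polynomials $f$. For $K<\kappa(W)$ this fails on every algebraic curve, even for scalar $f$. If $W$ has no singular point on $b\Gamma$, then $\kappa(W)=1$, whatever singularities it has in $\G$. By the theorems of Paulsen and Arveson (see \cite{Pau}), \eqref{eq:main} says that a similarity of condition number at most $K$ carries $(S,P)$ to a pair with a normal $\partial W'$-dilation. The best constant for an individual pair is computed in Theorem \ref{thm:single}.

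The second main result, Theorem \ref{thm:one}, decides when $K=1$ is allowed. Every member of $\CW$ has a distinguished variety as a complete spectral set if and only if $W$ is a complex geodesic or the union of $\mathcal R$ and a flat geodesic $\{(\beta+\bar\beta p,p):p\in\D\}$, $\beta\in\D$. We do not determine when $K=\kappa(W)$ is allowed in the case $1<\kappa(W)<\infty$.

Theorem \ref{thm:PS} is modelled on a theorem of Agler and McCarthy \cite{AM05} for the bidisc, which was developed further in \cite{DS,DSau,CK}. Das, Kumar and Sau \cite{DKS} showed that $\Lambda$ meets $\partial\G$ only in $b\Gamma$ exactly when $F$ is completely non-unitary. Pal and Tomar \cite{PT1,PT2} asked whether a $\Gamma$-contraction annihilated by a distinguished polynomial always dilates to a $\Gamma$-isometry of the same kind. They restated the question in terms of complete spectral sets and obtained positive results, mainly for finite defect. Lemma \ref{lem:royal} gives a negative answer, and the two main theorems describe what holds for each $W$. The extension theorems of Knese \cite{Kn1,Kn2} are close relatives of \eqref{eq:main}. They concern a fixed distinguished variety in the bidisc, and give some finite constant when it has no singularity on $\T^2$ and a weighted estimate otherwise. The list of varieties in Theorem \ref{thm:one} is that of Agler, Lykova and Young \cite{ALY}, whose work on norm-preserving extensions corresponds to the case $W'=W$. What we prove is that the freedom to enlarge $W$ adds nothing to their list.

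Section 2 contains the preliminaries, and Sections 4 and 5 contain the main theorems.

\section{$\Gamma$-contractions satisfying the equation of a variety}

We use the following results of Agler and Young \cite{AY99,AY03}. A $\Gamma$-contraction has a $\Gamma$-unitary dilation, and hence a completely contractive $A(\Gamma)$ functional calculus. It is the direct sum of a $\Gamma$-unitary and a $\Gamma$-contraction whose second member is completely non-unitary (c.n.u.). Note also that if $G$ is holomorphic on $\G$ and $0<r<1$, then $G_r(s,p)=G(rs,r^2p)$ belongs to $A(\Gamma)$.

\subsection{The minimal polynomial}
From now on $W$ and $q$ are fixed. By \cite[Theorem 3.5]{PS} and \cite{DKS}, $q$ is the square-free part of $\det(sI-A-pA^*)$ for a matrix $A$, and a zero $(s,p)$ of $q$ lies in $W$ if $|p|<1$ and in $\partial W$ if $|p|=1$. We take $q$ monic in $s$, of degree $n$. The matrix $e^{-i\theta/2}(A+e^{i\theta}A^*)$ is Hermitian for real $\theta$. So by Rellich's theorem the roots $s_1(p),\dots,s_n(p)$ of $q(\cdot,p)$ can be chosen holomorphic near any given point of $\T$. Their graphs are the \emph{branches} of $W$. Let $Z$ be the finite set of $p\in\T$ at which two roots agree.

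For matrix polynomials, $f\equiv g$ means that $q$ divides $f-g$. Let $f^\flat$ be the remainder of $f$ on division by $q$ in the variable $s$. For all but finitely many $p$,
\begin{equation}\label{eq:lag}
f^\flat(s,p)=\sum_{j}f(s_j(p),p)\prod_{k\ne j}\frac{s-s_k(p)}{s_j(p)-s_k(p)}.
\end{equation}
Let $\delta(p)$ be a fixed, sufficiently high power of $\prod_{\zeta\in Z}(1-\bar\zeta p)$. Then \eqref{eq:lag} and the maximum principle in $p$ give
\begin{equation}\label{eq:flat}
\|\delta(p)f^\flat(s,p)\|\le C\|f\|_W\qquad(|s|\le3,\ |p|\le1).
\end{equation}
Constants denoted by $C$ never depend on $f$ or on its size.

The rational function $u_0=h/(1+h)$, where $h(p)=\sum_{\zeta\in Z}(1-\bar\zeta p)^{-1}$, equals $1$ on $Z$ and satisfies $|u_0|<1$ on $\overline\D\setminus Z$. We also put
\[
v_{\zeta,t}(p)=\frac{1-\bar\zeta p}{1+t-\bar\zeta p}\qquad(\zeta\in\T,\ t>0).
\]
These functions are bounded by $1$ on $\overline\D$, and as $t\to0$ they tend to $1$ locally uniformly on $\overline\D\setminus\{\zeta\}$. Multiplying by their products shows that $\delta A(\D)$ is dense in $\{v\in A(\D):v|_Z=0\}$.

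\subsection{Two lemmas on the functional calculus}
The $\Gamma$-unitary part of a member of $\CW$ has spectrum in $\partial W$, and so has $W$ as a complete spectral set. In proving the next two lemmas we may therefore assume that $P$ is c.n.u.

\begin{lem}\label{lem:calc}
Let $f$ be a matrix polynomial, let $G,R$ be bounded holomorphic matrix functions on $\G$, and let $d(p)$ be a polynomial all of whose zeros lie on $\T$. If $d(G-f)=qR$, then $\|f(\Sigma)\|\le\|G\|_\G$ for all $\Sigma\in\CW$.
\end{lem}
\begin{proof}
We have $d(r^2P)(G_r(\Sigma)-f_r(\Sigma))=q_r(\Sigma)R_r(\Sigma)\to0$ in norm as $r\to1$. Since $d(P)$ is injective, each weak cluster point of $G_r(\Sigma)$ equals $f(\Sigma)$.
\end{proof}

\begin{lem}\label{lem:back}
If an algebraic curve $X$ in $\Gamma$ is a complete $K$-spectral set for $\Sigma\in\CW$, then there is a finite Blaschke product $b$ such that
\[
\|b(P)f(\Sigma)\|\le K\|f\|_W
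\]
for all matrix polynomials $f$. The same holds for $K$-spectral sets and scalar polynomials.
\end{lem}
\begin{proof}
Clearly $K\ge1$. We have $X\subseteq\overline W\cup\{Q=0\}$ for a polynomial $Q$ prime to $q$, and there are polynomials $g_1,g_2$ such that $g_1q+g_2Q=d(p)\ne0$. For $v\in A(\D)$, the function $vg_2Qf$ is $0$ where $Q=0$ and equals $vdf$ on $\overline W$. Hence
\[
\|(vd)(P)f(\Sigma)\|\le K\|vd\|_\D\|f\|_W .
\]
Let $b$ be the Blaschke product formed from the zeros of $d$ in $\D$. Choose $v$ so that $vd=b\prod v_{\zeta,t}$, where $\zeta$ runs over the zeros of $d$ on $\T$ with multiplicity. Since $P$ is c.n.u., $v_{\zeta,t}(P)\to I$ strongly as $t\to0$.
\end{proof}

Our examples come from analytic discs. Let $\psi:\Pi\to\G$ be holomorphic, and let $b$ be a nonconstant finite Blaschke product on $\Pi$ that divides $q\circ\psi$. Let $\Sigma(\psi,b)$ be the compression to $H^2(\Pi)\ominus bH^2(\Pi)$ of multiplication by the two components of $\psi$. Sarason's theorem \cite{Sar} gives
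\begin{equation}\label{eq:sar}
\|f(\Sigma(\psi,b))\|=\min\{\|h\|_\Pi:h\in f\circ\psi+bH^\infty(\Pi)\}.
\end{equation}
In particular $\Sigma(\psi,b)\in\CW$.

\section{Boundary branches of a distinguished variety in $\G$}

Let $\xi=\pi(\zeta_1,\zeta_2)\in\partial W$ and $p_0=\zeta_1\zeta_2$. Fix a M\"obius map $x$ of $\D$ onto $\Pi$ with $x(\zeta_1)=0$, and with $x(\zeta_2)=\infty$ if $\zeta_2\ne\zeta_1$. We describe the point $\pi(z_1,z_2)\in\G$ by the unordered pair $x_i=x(z_i)$. For $t>0$ define holomorphic maps $\tau_\xi:\G\to\Pi$ and $\psi_t:\Pi\to\G$ by
\begin{align*}
\tau_\xi&=\sqrt{x_1x_2}, &\psi_t(w)&:\ x_1=tw,\ \ x_2=w/t, &&\text{if }\zeta_1\ne\zeta_2,\\
\tau_\xi&=\frac{x_1+x_2}{2\sqrt{x_1x_2}}, &\psi_t(w)&:\ x_1+x_2=2tw,\ \ x_1x_2=t^2, &&\text{if }\zeta_1=\zeta_2.
\end{align*}
In the second case the ranges are as stated because $v+1/v\in\Pi$ if and only if $v\in\Pi$. The function $\tau_\xi^2$ is rational in $(s,p)$, so $\tau_\xi$ extends holomorphically, with values in $\Pi$, to the open set where $\tau_\xi^2\in\C\setminus(-\infty,0]$. Also $\psi_t\to\xi$ locally uniformly as $t\to0$.

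\begin{lem}\label{lem:branch}
For each branch $s=s_j(p)$ through $\xi$ there is a number $a_j>0$ such that:
\begin{enumerate}
\item $\tau_\xi^2(s,p)\to a_j^2$ as $p\to p_0$ with $|s-s_j(p)|\le|p-p_0|^3$;
\item for small $t$ the branch contains a point $\psi_t(w_j(t))$, and $w_j(t)\to a_j$ as $t\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y=1-p/p_0$. Suppose that a function is holomorphic near $p_0$, vanishes there, and has positive real part for $|p|<1$. Then inspection of its leading term shows that it is $cy+O(y^2)$ with $c>0$.

If $\zeta_1\ne\zeta_2$, then $X=x_1$ and $Y=1/x_2$ are local coordinates at $\xi$. On the branch $X=cy+O(y^2)$ and $Y=c'y+O(y^2)$ with $c,c'>0$. Since $\tau_\xi^2=X/Y$, (1) holds with $a_j^2=c/c'$. The branch has the equation $Y=X/a_j^2+O(X^2)$, which at $\psi_t(w)$ reads $1=w^2/a_j^2+O(t)$. Hurwitz's theorem gives (2).

If $\zeta_1=\zeta_2$, we use the coordinates $X=x_1+x_2$ and $Y=x_1x_2$. Again $X=cy+O(y^2)$ on the branch. For $|p|=1$ we have $X^2-4Y=(x_1-x_2)^2\le0$, so the zero of this function at $p_0$ is not simple. Thus $Y/X=(1/x_1+1/x_2)^{-1}$ vanishes at $p_0$, and it is therefore $c'y+O(y^2)$ with $c'>0$. Since $\tau_\xi^2=X^2/(4Y)$, (1) holds with $a_j^2=c/(4c')$. The branch has the equation $Y=X^2/(4a_j^2)+O(X^3)$, and (2) follows as before.
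\end{proof}

Number the branches through $\xi$ so that $a_1\le\dots\le a_m$, and define $\kappa(\xi)$ and $\kappa(W)$ as in the introduction. Thus $\kappa(\xi)=1$ exactly when $m=1$, which is the case for all but finitely many $\xi$. Also $\kappa(\xi)=\infty$ exactly when two of the $a_j$ agree. For $m=2$ the Schwarz lemma gives
\begin{equation}\label{eq:node}
\kappa(\xi)=\frac{\sqrt{a_2}+\sqrt{a_1}}{\sqrt{a_2}-\sqrt{a_1}}.
\end{equation}
The sign argument in the next proof is familiar from the optimal scaling of matrices \cite{Bau}.

\begin{lem}\label{lem:beur}
If $\kappa(\xi)<\infty$, there are $h_1,\dots,h_m\in H^\infty(\Pi)$ with $h_j(a_j)=1$, $h_j(a_k)=0$ for $k\ne j$, and $\sum_j|h_j|\le\kappa(\xi)$ on $\Pi$.
\end{lem}
\begin{proof}
By P.~Beurling's theorem \cite[Theorem VII.2.1]{Gar}, such functions exist provided that all data $c_1,\dots,c_m\in\overline\D$ can be interpolated at the $a_j$ with norm at most $\kappa(\xi)$. Let $Q=[(a_j+a_k)^{-1}]$, $D=\operatorname{diag}(c_j)$ and $J=\operatorname{diag}((-1)^j)$. By Pick's theorem, the square of the least interpolating norm is the spectral radius of $Q^{-1}DQD^*$. All minors of the Cauchy matrix $Q$ are positive, so $JQ^{-1}J$ has positive entries. Hence the entries of $Q^{-1}DQD^*$ are dominated in modulus by those of $JQ^{-1}JQ$. The latter matrix is similar to $Q^{-1}JQJ$, whose spectral radius is $\kappa(\xi)^2$.
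\end{proof}

\begin{eg}
For $q=s^2-p$ we have $\kappa(W)=1$. For $q=s^2-\beta^2(1+p)^2$ with $0<\beta<1$, two branches meet at $\xi=\pi(1,-1)$, where $\tau_\xi^2=(1-s+p)/(1+s+p)$. Formula \eqref{eq:node} gives $\kappa(W)=(1+\sqrt{1-\beta^2})/\beta$. For $q=(s^2-p)(s-\frac{1+p}2)$ the two branches through $(1,1)$ are tangent, and $\kappa(W)=\infty$. So $\kappa$ takes every value in $[1,\infty]$.
\end{eg}

\section{A von Neumann type inequality with the best constant}

\subsection{Enlarging the variety}
We first show that an added curve can control any finite set of interior jets.

\begin{lem}\label{lem:jets}
Given $N\ge1$ and $\eta>0$, there are a distinguished variety $W_1$ and an integer $d_1$ with the following property. For each matrix polynomial $f$ with $\|f\|_{W_1}\le1$ there is a matrix polynomial $g$ of degree at most $d_1$ such that $\|g\|_\Gamma\le1+\eta$ and the entries of $f-g$ lie in the ideal $(q,p^N)$.
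\end{lem}
\begin{proof}
The ideal $\mathcal I=(q\circ\pi,(z_1z_2)^N)$ has a finite zero set, contained in $\D^2$. So it contains $\beta(z_1)$ and $\beta(z_2)$ for a polynomial $\beta$ with all its zeros in $\D$. Let $b$ be the Blaschke product with the same zeros, and let $\mathcal K=H^2\ominus bH^2$. Choose a basis $k_i$ of $\mathcal K\otimes\mathcal K$ and a biorthogonal system of polynomials $e_i$. A polynomial orthogonal to all the $k_i$ lies in $(\beta(z_1),\beta(z_2))\subseteq\mathcal I$.

For $d\ge1$ put $B=z^db$ and $W_1=\pi(\{z\in\D^2:B(z_1)=B(z_2)\})$. This is a distinguished variety by \cite[Lemma 3.1]{PS}. For $\alpha\in\T$ let $\sigma_\alpha$ be the Clark measure, which has mass $1/|B'(\zeta)|$ at each solution of $B(\zeta)=\alpha$. Let $\lambda$ be normalized arc length. Then $\nu=\int\sigma_\alpha\otimes\sigma_\alpha\,d\lambda(\alpha)$ is a probability measure on $\pi^{-1}(\partial W_1)$.

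Suppose that $\phi_1,\phi_2\in C(\T)$ satisfy $\int\phi_iB^j\,d\lambda=0$ for all $j\ge1$. A change of variables shows that $\alpha\mapsto\int\phi_i\,d\sigma_\alpha$ is in $A(\D)$ and has mean $\int\phi_i\,d\lambda$. Hence
\[
\int\phi_1(z_1)\phi_2(z_2)\,d\nu=\int\phi_1\,d\lambda\int\phi_2\,d\lambda .
\]
Put $\phi=f\circ\pi$. It follows that $\int\phi\bar k\,d\nu=\iint\phi\bar k\,d\lambda\,d\lambda$ when $k\in\mathcal K\otimes\mathcal K$, and also when $k$ is a trigonometric polynomial of degree less than $d$ in each variable. Let $\mathcal F_d$ be the Fej\'er mean of degree $d-1$ in each variable. Its kernel is positive, so $\|\mathcal F_d\phi\|_{\T^2}\le1$. Moreover the matrices
\[
c_i=\iint(\phi-\mathcal F_d\phi)\bar k_i\,d\lambda\,d\lambda=\int\phi\,\overline{(k_i-\mathcal F_dk_i)}\,d\nu
\]
have norm at most $\|k_i-\mathcal F_dk_i\|_{\T^2}$. For large $d$, independent of $f$, the polynomial $\mathcal F_d\phi+\sum c_ie_i$ therefore has norm at most $1+\eta$ on $\T^2$. It is congruent to $\phi$ modulo $\mathcal I$. Averaging it over the interchange of $z_1$ and $z_2$ gives $g\circ\pi$.
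\end{proof}

We now pass from jets to the whole of $W$. The averaging at the end of the proof is a standard device in the theory of $M$-ideals.

\begin{prop}\label{prop:ext}
For each $\varepsilon>0$ there is a distinguished variety $W'\supseteq W$ such that every matrix polynomial $f$ with $\|f\|_{W'}\le1$ is congruent to a matrix polynomial $G$ satisfying
\[
\|\delta G\|\le|\delta|+\varepsilon\quad\text{at every point of }b\Gamma.
\]
\end{prop}
\begin{proof}
On $b\Gamma$ let $\rho(s,p)=\min_j|s-s_j(p)|$. Fix $0<r\le\eta<1$. In this proof $C$ depends only on $W$. Choose $c>0$ with $c|q|^2\le1$ on $b\Gamma$, and choose $L$ so large that $\chi=(1-c|q|^2)^L$ is at most $\eta$ where $\rho\ge r$. On $b\Gamma$ we have $\bar s=s/p$ and $\bar p=1/p$. So for some $N$ the function $p^N(\chi-1)$ is the restriction of a polynomial multiple of $q$.

Apply Lemma \ref{lem:jets} to $N$ and $\eta$. Let $\|f\|_{W\cup W_1}\le1$, and let $g$ be as in that lemma. Then $p^N$ divides $(f-g)^\flat$. Consequently $G_1=g+\chi(f-g)^\flat$ is a polynomial, $G_1\equiv f$, and on $b\Gamma$
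\[
\delta G_1=(1-\chi)\delta g+\chi\delta f^\flat+\chi\delta(g-g^\flat).
\]
By \eqref{eq:flat} and Cauchy's estimate in $s$, we have $\|\delta f^\flat\|\le|\delta|+C\rho$. Since $\chi\rho\le4\eta$, the sum of the first two terms has norm at most $|\delta|+C\eta$.

The function $\delta(g-g^\flat)$ is bounded by $C$ and vanishes on $\partial W$. Since $g$ has degree at most $d_1$, this function is Lipschitz in $s$ with a constant independent of $f$. So there is $r'\in(0,r)$, independent of $f$, such that its norm is at most $\eta$ where $\rho\le r'$. Altogether
\[
\|\delta G_1\|\le|\delta|+C\eta+C\,\mathbf 1_{\{r'<\rho<r\}}.
\]
Repeat the construction with $r'$ in place of $r$, and continue until there are $l\ge1/\eta$ varieties $W_1,\dots,W_l$. Let $W'=W\cup W_1\cup\dots\cup W_l$. If $\|f\|_{W'}\le1$, we obtain $G_1,\dots,G_l$, and the sets in their indicator functions are disjoint. Their average $G$ satisfies $\|\delta G\|\le|\delta|+2C\eta$. Now take $\eta$ small.
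\end{proof}

\begin{prop}\label{prop:local}
Let $u$ be holomorphic near $\overline\D$ with $|u|=1$ on $Z$, and let $\varepsilon>0$. There is a distinguished variety $W'\supseteq W$, depending only on $W,u,\varepsilon$, with the following property. If $\Sigma\in\CW$, $K\ge1$, and $\|u(P)f(\Sigma)\|\le K\|f\|_W$ for all matrix polynomials $f$, then $W'$ is a complete $(1+2\varepsilon)K$-spectral set for $\Sigma$.
\end{prop}
\begin{proof}
We first find $a\in A(\D)$ such that
\begin{equation}\label{eq:part}
v:=1-a^2u\in\delta A(\D),\qquad |a|^2+|v|\le1+\varepsilon.
\end{equation}
If $Z$ is empty, take $a=0$. Otherwise Hermite interpolation gives a polynomial $a_0$ with $1-a_0^2u\in\delta A(\D)$. Let $\Phi$ map $\D$ conformally onto a thin ellipse with major axis $[-\eta,1]$, with $\Phi(0)=0$ and $\Phi(1)=1$. For small $\eta$ and large $N$, the function $e=\Phi\circ u_0^N$ takes values close to $[0,1]$, equals $1$ on $Z$, and is as small as we please outside a given neighbourhood of $Z$. After a small perturbation we have $1-e\in\delta A(\D)$. Near $Z$, both $|a_0|$ and $a_0^2u$ are close to $1$. Hence $a=a_0e$ satisfies \eqref{eq:part}.

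By Proposition \ref{prop:ext} there is $W'$ such that every $f$ with $\|f\|_{W'}\le1$ is congruent to some $G$ with $\|vG\|\le w:=|v|+\varepsilon$ on $b\Gamma$. We have
\[
f(\Sigma)=a(P)\,[u(P)f(\Sigma)]\,a(P)+(vG)(\Sigma).
\]
Let $U$ be the second member of a $\Gamma$-unitary dilation of $\Sigma$. For unit vectors $h,k$,
\[
|\langle f(\Sigma)h,k\rangle|\le K\|a(U)h\|\,\|a(U)^*k\|+\|w(U)^{1/2}h\|\,\|w(U)^{1/2}k\|.
\]
By the Cauchy--Schwarz inequality this is at most $K\max_\T(|a|^2+w)\le(1+2\varepsilon)K$.
\end{proof}

For a $\Gamma$-contraction $\Sigma$, let $K(\Sigma)$ be the infimum of the $K$ for which some distinguished variety is a complete $K$-spectral set for $\Sigma$. It is infinite unless $\Sigma$ belongs to one of the classes $\CW$. If it does, $K(\Sigma)$ can be computed on $W$ alone.

\begin{thm}\label{thm:single}
For every $\Sigma=(S,P)\in\CW$,
\[
K(\Sigma)=\max\Big\{1,\ \inf_b\ \sup_{\|f\|_W\le1}\|b(P)f(S,P)\|\Big\},
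\]
where $b$ runs over the finite Blaschke products and $f$ over the matrix polynomials.
\end{thm}
\begin{proof}
One inequality is Lemma \ref{lem:back}, and the other is Proposition \ref{prop:local} with $u=b$.
\end{proof}

\subsection{The singular boundary points}
We need Henkin's theorem (see \cite[Proposition 1]{FLZ}): there is a linear operator that assigns to each bounded smooth $\bar\partial$-closed $(0,1)$-form $\vartheta$ on $\D^2$ a solution $V$ of $\bar\partial V=\vartheta$ with $\|V\|_\infty\le C\|\vartheta\|_\infty$. By linearity, the same constant serves for matrix valued forms of every size.

\begin{prop}\label{prop:sing}
If $K>\kappa(W)$, there is $N$ such that $\|u_0(P)^Nf(\Sigma)\|\le K\|f\|_W$ for all $\Sigma\in\CW$ and all matrix polynomials $f$.
\end{prop}
\begin{proof}
If $Z$ is empty then $u_0=0$, so suppose it is not. We may assume that $f=f^\flat$ and $\|f\|_W\le1$. Choose $\eta>0$ with $(1+\eta)^2\kappa(W)<K$. Let $\Omega$ be a small disc centred at $p_0\in Z$, and put $\G_\Omega=\{(s,p)\in\G:p\in\Omega\}$. We shall shrink $\Omega$ finitely often, independently of $f$. We claim that there are holomorphic functions $G,R$ on $\G_\Omega$ with
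\begin{equation}\label{eq:loc}
G=f+qR,\qquad\|G\|\le(1+\eta)^2\kappa(W),\qquad\|R\|\le C|p-p_0|^{-2Mn},
\end{equation}
where $M\ge3$ is chosen so that $|s_j(p)-s_k(p)|\ge2|p-p_0|^M$ on $\Omega$ for $j\ne k$.

Let $\xi\in\partial W$ lie over $p_0$, let $s_1,\dots,s_m$ be the branches through it, and put $q_\xi=\prod_{j\le m}(s-s_j(p))$. Take the $h_j$ from Lemma \ref{lem:beur}. The matrix $[h_i(\tau_\xi(s_k(p),p))]_{i,k}$ tends to the identity as $p\to p_0$. Let $[c_{ji}(p)]$ be its inverse, and put
\[
G_\xi(s,p)=\sum_{i,j\le m}f(s_j(p),p)\,c_{ji}(p)\,h_i(\tau_\xi(s,p)).
\]
Then $\|G_\xi\|\le(1+\eta)\kappa(W)$, and $G_\xi=f$ on the $m$ branches. So $R_\xi=(G_\xi-f)/q_\xi$ is holomorphic on $\G_\Omega$.

Fix $p\in\Omega\cap\D$. By Lemma \ref{lem:branch}(1), $G_\xi(\cdot,p)$ is also holomorphic, with the same bound, near the closed discs $|s-s_j(p)|\le|p-p_0|^M$, $j\le m$. Outside the open discs $|q_\xi|\ge|p-p_0|^{Mn}$, and \eqref{eq:lag} gives $\|f\|\le C|p-p_0|^{-Mn}$ for $|s|\le3$. Using the maximum principle inside the discs, we get $\|R_\xi\|\le C|p-p_0|^{-2Mn}$.

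Next we combine the points $\xi$ over $p_0$. The polynomials $q_\xi(\cdot,p_0)$ are pairwise coprime. So there are polynomials $e_\xi$ in $s$, with coefficients holomorphic near $p_0$, such that $q_\xi$ divides $e_\xi-1$ and $q/q_\xi$ divides $e_\xi$. On the segment $I=\{s:(s,p_0)\in\Gamma\}$ choose continuous functions $0\le\theta_\xi\le1$ with disjoint supports, such that $\theta_\xi=1$ near the first coordinate of $\xi$. The quotient $(\theta_\xi-e_\xi(\cdot,p_0))/q(\cdot,p_0)$ is continuous on $I$. Approximate it by a polynomial $r_\xi(s)$ and put $\chi_\xi=e_\xi+qr_\xi$. We can arrange that $\sum_\xi|\chi_\xi|<1+\eta$ on $I\times\{p_0\}$, and hence on $\G_\Omega$. Let $G=\sum\chi_\xi G_\xi$. Then
\[
G-f=\Big(\sum\chi_\xi-1\Big)f+\sum\chi_\xi q_\xi R_\xi .
\]
Since $q$ divides $\sum\chi_\xi-1$ and each $\chi_\xi q_\xi$, we have proved \eqref{eq:loc}.

Do this at every point of $Z$, using disjoint discs. Let $0\le\theta(p)\le1$ be smooth, compactly supported in their union, and equal to $1$ near $Z$. There is $r<1$ such that $|u_0|\le r$ on $\overline\D\cap\operatorname{supp}(1-\theta)$. So the form $\bar\partial[(u_0^N\theta R)\circ\pi]$ is bounded by $Cr^N$. Solve the $\bar\partial$-equation for this form by Henkin's theorem, and symmetrize the solution. We obtain $V$ on $\G$ with $\|V\|\le Cr^N$ such that $R'=u_0^N\theta R-V$ is holomorphic. The holomorphic function
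\[
G'=u_0^Nf+qR'=u_0^N\theta G+u_0^N(1-\theta)f-qV
\]
has norm at most $(1+\eta)^2\kappa(W)+Cr^N$, by \eqref{eq:loc} and \eqref{eq:flat}. This is less than $K$ for large $N$. A power of $\delta$ times $R'$ is bounded. Lemma \ref{lem:calc}, whose proof applies equally to $u_0^Nf$ since its entries are in $A(\Gamma)$, now gives the result.
\end{proof}

\begin{thm}\label{thm:main}
Let $W$ be a distinguished variety in $\G$.
\begin{enumerate}
\item For every $K>\kappa(W)$ there is a distinguished variety $W'\supseteq W$ such that
\[
\|f(S,P)\|\le K\max_{(s,p)\in\partial W'}\|f(s,p)\|
\]
for all $(S,P)\in\CW$ and all matrix polynomials $f$.
\item There is $(S,P)\in\CW$ for which no algebraic curve in $\Gamma$ is a $K$-spectral set with $K<\kappa(W)$. It can be chosen so that $P^k\to0$ and $P^{*k}\to0$ strongly and $D_P$ is of trace class.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Propositions \ref{prop:sing} and \ref{prop:local} and the maximum principle on $W'$.

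For (2), choose $\xi$ with $\kappa(\xi)=\kappa(W)$ and use the notation of Section 3. For small $t$ the points $w_1(t),\dots,w_m(t)$ are distinct, because near $\xi$ the branches meet only at $\xi$. Let $b_t$ be the Blaschke product on $\Pi$ with these zeros, and let $\Sigma_t=(S_t,P_t)=\Sigma(\psi_t,b_t)$. The spectrum of $P_t$ lies in $\D$. The zeros stay in a compact set and $\psi_t\to\xi$ locally uniformly, so $\|P_t-p_0I\|\to0$. If $t_k\to0$ fast enough, $\Sigma=\bigoplus_k\Sigma_{t_k}$ thus has the properties in the last sentence of (2). Suppose that an algebraic curve is $K$-spectral for $\Sigma$, and let $b$ be as in Lemma \ref{lem:back}.

For $p$ near $p_0$, form the Lagrange polynomial in $s$ that takes the value $(-1)^j$ at $s_j(p)$ for $j\le m$ and the value $0$ at the other roots of $q(\cdot,p)$. Its coefficients are meromorphic at $p_0$. Delete the positive powers of $p-p_0$ from their Laurent series, and call the result $\phi$. Then $(p-p_0)^L\phi$ is a polynomial for some $L$, the function $\phi$ is bounded on $W$, and along each branch it tends to the prescribed value as $p\to p_0$. With $u=(1+p/p_0)/2$ it follows that $\|u^N\phi\|_W\to1$ as $N\to\infty$.

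Apply Lemma \ref{lem:back} to $v_{p_0,\eta}^Lu^N\phi\in A(\Gamma)$, restrict to $\Sigma_{t_k}$, and let $\eta\to0$. By \eqref{eq:sar} there is a function in $H^\infty(\Pi)$ of norm at most $K\|u^N\phi\|_W$ that agrees with $(bu^N\phi)\circ\psi_{t_k}$ at the points $w_j(t_k)$. Let $k\to\infty$ and then $N\to\infty$. Montel's theorem gives $h$ with $\|h\|_\Pi\le K$ and $h(a_j)=(-1)^jb(p_0)$. Hence $\kappa(\xi)\le K$.
\end{proof}

When $\kappa(W)=\infty$, part (2) shows that finite rank cannot be relaxed to trace class in Theorem \ref{thm:PS}, even if one allows any constant and any algebraic curve.

\section{The varieties for which the constant is one}

\subsection{Two points on the royal variety}
The first lemma adapts the balanced disc argument of \cite{AM03,ALY}. It applies, for example, to $q=s^2-p$, for which $\kappa(W)=1$.

\begin{lem}\label{lem:royal}
Suppose that $q(2t,t^2)$ is not identically zero and has at least two zeros in $\D$, counted with multiplicity. Then some member of $\CW$ has no algebraic curve in $\Gamma$ as a spectral set.
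\end{lem}
\begin{proof}
Use the coordinates $x_i=(1-z_i)/(1+z_i)$. For $c\ge1$ define $\phi_c:\Pi\to\G$ by $x_1=cw$, $x_2=w/c$. Then $\phi_1$ parametrizes $\mathcal R$. By Hurwitz's theorem, for $c$ near $1$ a Blaschke product $b_c$ of degree two divides $q\circ\phi_c$. Let $\Sigma_c=\Sigma(\phi_c,b_c)$ and $\lambda=c+1/c$, and put
\[
g_1=\frac{\lambda(1+s+p)-2(1-p)}{\lambda(1+s+p)+2(1-p)},\qquad
g_2=\frac{2(1-p)-\lambda(1-s+p)}{2(1-p)+\lambda(1-s+p)}.
\]
These are the Cayley transforms of $(x_1+x_2)/\lambda$ and $\lambda/(x_1^{-1}+x_2^{-1})$. They map $\G$ into $\D$, are continuous on $\Gamma\setminus\{(\pm2,1)\}$, and satisfy $g_i(\phi_c(w))=(1-w)/(1+w)$. They agree only on the irreducible conic
\[
Y_c=\{4(1-p)^2=\lambda^2((1+p)^2-s^2)\},
\]
which contains $(\pm2,1)$. So $g=(g_1+g_2)/2$ has modulus less than $1$ on $\Gamma\setminus(Y_c\cap\partial\G)$. By \eqref{eq:sar} and the Schwarz lemma, there are unit vectors $h,k$ with $\langle g(\Sigma_c)h,k\rangle=1$.

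Let an algebraic curve $X$ be a spectral set for $\Sigma_c$. Then $f\mapsto\langle f(\Sigma_c)h,k\rangle$ is represented on $A(\Gamma)$ by a measure $\nu$ on $X$ with $\|\nu\|\le1$. Since $\int g_r\,d\nu\to1$ as $r\to1$, the measure is carried by $X\cap Y_c\cap\partial\G$. If this set were finite, some polynomial $f$ vanishing on it would satisfy $f(\Sigma_c)=g(\Sigma_c)$, because the eigenvalues of $\Sigma_c$ lie in $\G$. This would give $0=1$. So the polynomial defining $X$ vanishes on $Y_c$. That can happen for only finitely many $c$, and the direct sum of infinitely many of the $\Sigma_c$ is the required pair.
\end{proof}

\subsection{Rigid subspaces}
For an operator $A$ on $E$ with $\omega(A)\le1$, put $\varphi_A(z)=A+zA^*$ and $M_A=(T_{\varphi_A},T_z)$ on $H^2(E)$. Up to unitary equivalence, these are exactly the $\Gamma$-isometries on separable spaces that have no $\Gamma$-unitary part \cite[Theorems 2.8 and 2.16]{PS}. The condition $\omega(A)\le1$ says that $2I-\bar\alpha\varphi_A(\alpha^2)\ge0$ for all $\alpha\in\T$. Let $\mathcal N_A$ be the linear space of polynomials $\ell(z)=x+zy$, with $x,y\in E$, for which there is a constant $c$ such that
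\[
|\langle\ell(\alpha^2),v\rangle|^2\le c\,\langle(2I-\bar\alpha\varphi_A(\alpha^2))v,v\rangle\qquad(\alpha\in\T,\ v\in E).
\]
We consider block operators on $E\oplus E'$:
\begin{equation}\label{eq:block}
\tilde A=\begin{pmatrix}A&X\\Y^*&B\end{pmatrix},\qquad
\varphi_{\tilde A}=\begin{pmatrix}\varphi_A&L\\L^\sharp&\varphi_B\end{pmatrix},\qquad
L=X+zY,\quad L^\sharp=Y^*+zX^*.
\end{equation}
A subspace is \emph{co-invariant} for a pair if it is invariant under both adjoints.

\begin{lem}\label{lem:block}
Let $H\subseteq H^2(E)$ be a closed subspace invariant under $T_z^*$.
\begin{enumerate}
\item If $\omega(\tilde A)\le1$ and $H$ is co-invariant for $M_{\tilde A}$, then $H$ is co-invariant for $M_A$, and $Le\in\mathcal N_A\cap H^\perp$ for all $e\in E'$.
\item Let $H$ be co-invariant for $M_A$, and let $\ell\in\mathcal N_A\cap H^\perp$ and $\beta\in\D$. Take $E'=\C$, $B=\beta$ and $L=t\ell$. For small $t>0$ we have $\omega(\tilde A)\le1$, and $H$ is co-invariant for $M_{\tilde A}$.
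\end{enumerate}
In both cases $M_A$ and $M_{\tilde A}$ have the same compression to $H$.
\end{lem}
\begin{proof}
For $h\in H$ we have $T_{\varphi_{\tilde A}}^*h=T_{\varphi_A}^*h\oplus T_L^*h$. Since $H^\perp$ is shift invariant, $T_L^*$ vanishes on $H$ exactly when $Le\perp H$ for all $e$. In (1), the Cauchy--Schwarz inequality for $2I-\bar\alpha\varphi_{\tilde A}(\alpha^2)\ge0$ gives $Le\in\mathcal N_A$. In (2), this operator is positive as soon as $t^2c\le2-2|\beta|$.
\end{proof}

\begin{defn}
Let $\dim E<\infty$. A co-invariant subspace $H$ for $M_A$ is \emph{rigid} if $\{h(0):h\in H\}=E$ and $\mathcal N_A\cap H^\perp=\{0\}$. We write $\Lambda_A=\{(s,z):z\in\D,\ s\in\sigma(\varphi_A(z))\}$.
\end{defn}

\begin{lem}\label{lem:rigid}
Let $\Sigma$ be the compression of $M_A$ to a rigid subspace $H$. If a distinguished variety $W'$ is a complete spectral set for $\Sigma$, then $\Lambda_A\subseteq W'$.
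\end{lem}
\begin{proof}
By Arveson's dilation theorem \cite{Pau}, $\Sigma$ has a normal dilation with spectrum in $\partial W'$. Restrict it to the invariant subspace generated by $H$. This gives a $\Gamma$-isometry, annihilated by the minimal polynomial $q'$ of $W'$, for which $H$ is co-invariant \cite[Proposition 2.14]{PS}. Since $P^{*k}\to0$ strongly, its $\Gamma$-unitary part is orthogonal to $H$ and is therefore absent. So it has the form $M_{\tilde A}$ on some $H^2(\tilde E)$.

In both models, for $h,h'\in H$, the $k$th Taylor coefficient of $h$ is $(P^{*k}h)(0)$, and
\[
\|h(0)\|^2=\|h\|^2-\|P^*h\|^2 .
\]
We may thus identify $E$ with a subspace of $\tilde E$ in such a way that the two copies of $H$ coincide. Also $\langle(S^*-SP^*)h,h'\rangle$ equals both $\langle A^*h(0),h'(0)\rangle$ and $\langle\tilde A^*h(0),h'(0)\rangle$. Hence $\tilde A$ has the form \eqref{eq:block}. Lemma \ref{lem:block}(1) and rigidity give $L=0$. So $A$ is a direct summand of $\tilde A$, and $q'(\varphi_A(z),z)=0$.
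\end{proof}

\begin{lem}\label{lem:move}
Suppose that one distinguished variety $W'$ is a complete spectral set for all members of $\CW$. Let $A$ be a matrix with $\omega(A)\le1$ such that $\det q(\varphi_A(z),z)$ is not identically zero and $H=\ker q(M_A)^*$ is finite dimensional and rigid. Then $\Lambda_A\subseteq\mathcal R$.
\end{lem}
\begin{proof}
Each automorphism of $\D$, acting on $z_1$ and $z_2$, induces an automorphism $\gamma$ of $\G$ that is holomorphic near $\Gamma$. Put $H_\gamma=\ker(q\circ\gamma)(M_A)^*$. We claim that $H_\gamma$ is rigid for $\gamma$ near the identity.

The elements of $H$ are rational functions with poles off $\overline\D$. So for $r<1$ close to $1$, the functionals $\langle\cdot,h\rangle$, $h\in H$, extend continuously to the $E$-valued Hardy space of the disc $r\D$. Choose $r$ so that, in addition, $q(\varphi_A(z),z)$ is invertible for $|z|=r$. On that Hardy space, multiplication by the symbol of $(q\circ\gamma)(M_A)$ depends continuously on $\gamma$ in norm, and is bounded below when $\gamma$ is the identity. Hence the projection onto its range is norm continuous in $\gamma$ near the identity. Each of our functionals is therefore a limit of functionals annihilating these ranges. Restricting them to $H^2(E)$, we see that each $h\in H$ is a limit of vectors $h_\gamma\in H_\gamma$. Apply this to a basis of $H$. For $\gamma$ near the identity, the values at $0$ of the perturbed vectors still span $E$, and no nonzero element of the finite dimensional space $\mathcal N_A$ is orthogonal to all of them. The claim follows.

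Let $\Sigma_\gamma$ be the compression of $M_A$ to $H_\gamma$. Then $\gamma(\Sigma_\gamma)\in\CW$, so $\gamma^{-1}(W')$ is a complete spectral set for $\Sigma_\gamma$. Lemma \ref{lem:rigid} gives $\gamma(\Lambda_A)\subseteq W'$ for all $\gamma$ near the identity. A point of $\G\setminus\mathcal R$ has a finite stabilizer in the automorphism group of $\D$. Its local orbit has real dimension three and cannot lie in $W'$.
\end{proof}

\subsection{The classification}
For a scalar polynomial $f$ and a compact set $X\subseteq b\Gamma$, put
\[
[f]_X=\inf\{\|g\|_X:g\equiv f\}.
\]
We recall Cole's construction (see \cite{CLW}). Suppose that $[f]_X=1$. The Hahn--Banach theorem gives a measure $\nu$ of norm $1$ on $X$ that annihilates the ideal $(q)$ and has $\int f\,d\nu=1$. Write $d\nu=\bar G\,d\mu$ with $\mu=|\nu|$. Let $H^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$, and let $\Sigma_\nu\in\CW$ be the compression of multiplication by $(s,p)$ to $H=H^2(\mu)\ominus qH^2(\mu)$. If $g_k\equiv f$ and $\|g_k\|_X\to1$, then $g_k\to G$ in $L^2(\mu)$, so $G\in H$. Since $\langle f(\Sigma_\nu)P_H1,G\rangle=1$ and $\|f(\Sigma_\nu)\|\le1$, we obtain
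\begin{equation}\label{eq:cole}
1\in H,\qquad\|f(\Sigma_\nu)1\|=1.
\end{equation}

\begin{prop}\label{prop:np}
If one distinguished variety $W'$ is a complete spectral set for all members of $\CW$, then $[f]_{b\Gamma}=\|f\|_W$ for every scalar polynomial $f$.
\end{prop}
\begin{proof}
Enlarging $W'$, we may write $W'=W\cup W''$, where $W''$ is a distinguished variety whose minimal polynomial $q''$ is prime to $q$. Cole's construction on $b\Gamma$ and the hypothesis show that $[f]_{b\Gamma}=[f]_{\partial W'}$. If a measure on $\partial W'$ annihilates $(q)$, so do its restrictions to $\partial W$ and to the complement of $\partial W$. By duality,
\begin{equation}\label{eq:max}
[f]_{b\Gamma}=[f]_{\partial W'}=\max\{\|f\|_W,[f]_{\partial W''}\}.
\end{equation}
Suppose that $\|f\|_W<1=[f]_{b\Gamma}$ for some $f$. We shall produce a rigid subspace and derive a contradiction.

\emph{Step 1: the model.} Carry out Cole's construction on $\partial W'$, and write $\Sigma=\Sigma_\nu$. Splitting $\nu$ as above gives $1\le\mu(\partial W)\|f\|_W+1-\mu(\partial W)$, so $\mu(\partial W)=0$. Thus $q''$ annihilates $H^2(\mu)$, and multiplication by $q$ is injective. On the $\Gamma$-unitary part of $H^2(\mu)$ this multiplication is normal, so it has dense range there. That part is therefore orthogonal to the cyclic vector $1\in H$, and it must be zero.

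We can now identify multiplication by $(s,p)$ with some $M_A$ on $H^2(E)$. Both $E$ and $H=\ker q(M_A)^*$ are finite dimensional, because the ideals $(p,q'')$ and $(q,q'')$ have finite codimension. Also $\Lambda_A\subseteq W''$, so $\det q(\varphi_A(z),z)$ is not identically zero. Let $h\in H$ be the cyclic vector corresponding to $1$. Put $E_0=\{k(0):k\in H\}$, and let $A_0$ be the compression of $A$ to $E_0$. Then $H\subseteq H^2(E_0)$, and by Lemma \ref{lem:block}(1) $H$ is co-invariant for $M_{A_0}$, with compression $\Sigma$.

\emph{Step 2: for $\ell\in\mathcal N_{A_0}\cap H^\perp$ we have}
\begin{equation}\label{eq:kill}
\ell^\sharp\varphi_{A_0}^jh=0\qquad(j\ge0).
\end{equation}
By \eqref{eq:max}, $[f+\varepsilon q'']_{b\Gamma}=1$ for some $\varepsilon>0$. Choose polynomials $g_k\equiv f$ and $g_k'\equiv f+\varepsilon q''$ whose norms on $\Gamma$ tend to $1$. Passing to a subsequence, we may assume that $g_k'-g_k$ converges locally uniformly on $\G$ to a function $\Theta$. It equals $\varepsilon q''$ on $W$, so it is not identically zero.

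Take $(s_0,z)\in\G$ with $\Theta(s_0,z)\ne0$ and $s_0\notin\sigma(\varphi_{A_0}(z))$. We can write $s_0=\beta+\bar\beta z$ with $\beta\in\D$ \cite{AY04}. Form $\tilde A$ from $A_0,\ell,\beta$ and a small $t>0$, as in Lemma \ref{lem:block}(2). The vectors $g_k(M_{\tilde A})h$ and $g'_k(M_{\tilde A})h$ have norm at most $1+o(1)$. The projection of each onto $H$ is $f(\Sigma)h$, a unit vector by \eqref{eq:cole}. So both sequences converge to $f(\Sigma)h$, and
\begin{equation}\label{eq:lim}
(g_k'-g_k)(\varphi_{\tilde A}(z),z)\,(h(z)\oplus0)\to0 .
\end{equation}
The matrix $\varphi_{\tilde A}(z)$ has an eigenvalue $s_t$ that tends to $s_0$ as $t\to0$. A corresponding left eigenvector is the row $\big(t\ell^\sharp(z)(s_t-\varphi_{A_0}(z))^{-1},\ 1\big)$. Multiplying \eqref{eq:lim} by this row gives
\[
t\,\Theta(s_t,z)\,\ell^\sharp(z)(s_t-\varphi_{A_0}(z))^{-1}h(z)=0 .
\]
Divide by $t$ and let $t\to0$. We find that $\ell^\sharp(z)(s_0-\varphi_{A_0}(z))^{-1}h(z)=0$ on a nonempty open set of points $(s_0,z)$. Analytic continuation and expansion at $s_0=\infty$ give \eqref{eq:kill}.

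\emph{Step 3: $H$ is rigid.} Write $A$ in the form \eqref{eq:block} on $E_0\oplus(E\ominus E_0)$. By Lemma \ref{lem:block}(1), \eqref{eq:kill} applies to each column of $L$. Induction gives $\varphi_A^jh=\varphi_{A_0}^jh\in H^2(E_0)$ for all $j$. Since $h$ is cyclic, $E_0=E$. Now \eqref{eq:kill} and cyclicity show that every $\ell\in\mathcal N_A\cap H^\perp$ is zero.

\emph{Step 4: the contradiction.} Lemma \ref{lem:move} gives $\Lambda_A\subseteq\mathcal R$. Hence $\mathcal R$ is a component of $W''$, and $q(2t,t^2)$ is not identically zero. For $z\in\T$ the matrix $\varphi_A(z)^2-4zI$ is normal and nilpotent, so it vanishes. Thus $\Sigma=(2T,T^2)$ for a cyclic matrix $T$ with eigenvalues in $\D$. The minimal polynomial of $T$ has degree $\dim H$ and divides $q(2t,t^2)$. If $\dim H=1$, then $\|f(\Sigma)\|\le\|f\|_W<1$, contrary to \eqref{eq:cole}. If $\dim H\ge2$, Lemma \ref{lem:royal} contradicts the hypothesis.
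\end{proof}

\begin{thm}\label{thm:one}
For a distinguished variety $W$ in $\G$, the following are equivalent.
\begin{enumerate}
\item Each member of $\CW$ has some distinguished variety as a complete spectral set.
\item Each member of $\CW$ has $W$ as a complete spectral set.
\item $W$ is a complex geodesic of $\G$, or the union of $\mathcal R$ and a flat geodesic.
\end{enumerate}
\end{thm}
\begin{proof}
It is clear that (2) implies (1).

Assume (1). Then a single variety $W'$ serves for all of $\CW$. Otherwise we could choose a pair that fails for each $W'$, and the direct sum of these pairs would violate (1). So Proposition \ref{prop:np} applies. Jury, Knese and McCullough \cite{JKM} proved that a bounded holomorphic function on a distinguished variety in $\D^2$ is a pointwise limit of polynomials whose suprema over the variety are no larger than its own. Applying this to $\pi^{-1}(W)$ and symmetrizing gives the same statement for $W$. By Proposition \ref{prop:np} and Montel's theorem, each bounded holomorphic function on $W$ extends holomorphically to $\G$ with the same norm. By the main theorem of \cite{ALY}, the only algebraic sets with this property are points, $\G$ itself, and the sets in (3).

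Assume (3), and let $f$ be a matrix polynomial and $\Sigma\in\CW$. Suppose first that $W$ is a geodesic. By \cite{AY04,AY06}, $W=k(\D)$ for a rational map $k$ with poles off $\overline\D$, which has a left inverse $\Phi=(2\alpha p-s)/(2-\alpha s):\G\to\D$ with $\alpha\in\T$. The function $G=f\circ k\circ\Phi$ agrees with $f$ on $W$ and has norm $\|f\|_W$. Clearing denominators shows that, for some $M$, the function $(2-\alpha s)^M(G-f)$ is $q$ times a bounded holomorphic function. Since $2(1-\alpha^2p)/(2-\alpha s)=1-\alpha\Phi$ is bounded, the same is true of $(1-\alpha^2p)^M(G-f)$. Lemma \ref{lem:calc} gives $\|f(\Sigma)\|\le\|f\|_W$.

In the remaining case an automorphism of $\G$ reduces us to $q=s(s^2-4p)$. Bounded holomorphic functions on $W$ have norm-preserving extensions to $\G$, by \cite{ALY} in the scalar case and by \cite{AKM} in the matrix case. Let $G$ be such an extension of $f$. Then $G-f=qR$ with $R$ holomorphic on $\G$, and so $G_r-f_r=r^3qR_r$. Hence $\|f_r(\Sigma)\|=\|G_r(\Sigma)\|\le\|f\|_W$. Letting $r\to1$ proves (2).
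\end{proof}

\begin{thebibliography}{99}
\bibitem{AKM} J. Agler, \L. Kosi\'nski and J. E. McCarthy, \emph{Complete norm preserving extensions of holomorphic functions}, arXiv:2204.08521.
\bibitem{ALY} J. Agler, Z. Lykova and N. J. Young, \emph{Geodesics, retracts, and the norm-preserving extension property in the symmetrized bidisc}, Mem. Amer. Math. Soc. 258 (2019).
\bibitem{AM03} J. Agler and J. E. McCarthy, \emph{Norm preserving extensions of holomorphic functions from subvarieties of the bidisk}, Ann. of Math. 157 (2003).
\bibitem{AM05} J. Agler and J. E. McCarthy, \emph{Distinguished varieties}, Acta Math. 194 (2005).
\bibitem{AY99} J. Agler and N. J. Young, \emph{A commutant lifting theorem for a domain in $\C^2$ and spectral interpolation}, J. Funct. Anal. 161 (1999).
\bibitem{AY03} J. Agler and N. J. Young, \emph{A model theory for $\Gamma$-contractions}, J. Operator Theory 49 (2003).
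\bibitem{AY04} J. Agler and N. J. Young, \emph{The hyperbolic geometry of the symmetrized bidisc}, J. Geom. Anal. 14 (2004).
\bibitem{AY06} J. Agler and N. J. Young, \emph{The complex geodesics of the symmetrized bidisc}, Internat. J. Math. 17 (2006).
\bibitem{Bau} F. L. Bauer, \emph{Optimally scaled matrices}, Numer. Math. 5 (1963).
\bibitem{CK} R. Clou\^atre and P. Kumar, \emph{Annihilating ideals and Agler--McCarthy spectral varieties in the bidisc}, arXiv:2508.20826.
\bibitem{CLW} B. Cole, K. Lewis and J. Wermer, \emph{Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct. Anal. 107 (1992).
\bibitem{DKS} B. K. Das, P. Kumar and H. Sau, \emph{Distinguished varieties and the Nevanlinna--Pick problem on the symmetrized bidisk}, arXiv:2104.12392.
\bibitem{DS} B. K. Das and J. Sarkar, \emph{Ando dilations, von Neumann inequality, and distinguished varieties}, J. Funct. Anal. 272 (2017).
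\bibitem{DSau} B. K. Das and H. Sau, \emph{Pure inner functions, distinguished varieties and toral algebraic commutative contractive pairs}, Proc. Amer. Math. Soc. 152 (2024).
\bibitem{FLZ} J. E. Forn\ae ss, L. Lee and Y. Zhang, \emph{On supnorm estimates for $\bar\partial$ on infinite type convex domains in $\C^2$}, J. Geom. Anal. 21 (2011); arXiv:0911.2277.
\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.
\bibitem{JKM} M. T. Jury, G. Knese and S. McCullough, \emph{Nevanlinna--Pick interpolation on distinguished varieties in the bidisk}, J. Funct. Anal. 262 (2012).
\bibitem{Kn1} G. Knese, \emph{Polynomials defining distinguished varieties}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{Kn2} G. Knese, \emph{Polynomials with no zeros on the bidisk}, Anal. PDE 3 (2010).
\bibitem{PS} S. Pal and O. M. Shalit, \emph{Spectral sets and distinguished varieties in the symmetrized bidisc}, J. Funct. Anal. 266 (2014); arXiv:1310.2769.
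\bibitem{PT1} S. Pal and N. Tomar, \emph{The toral contractions and $\Gamma$-distinguished $\Gamma$-contractions}, arXiv:2204.08380.
\bibitem{PT2} S. Pal and N. Tomar, \emph{Constrained dilation and $\Gamma$-contractions}, arXiv:2510.23788.
\bibitem{Pau} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.
\bibitem{Sar} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. 127 (1967).
\end{thebibliography}

\end{document}
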